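\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pff}{\noindent{\bf Proof:}}{\hfill$\Box$\vspace{2mm}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\R}{\mathbb{R}}
\title{The admissibility of maximum likelihood\\ for discrete log-linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For multinomial data and quadratic loss, the maximum likelihood estimator of the cell probabilities is admissible in the saturated model and, as shown by Meeden, Geyer, Lang and Funo (1998), in decomposable models. This leaves open the nondecomposable hierarchical models and general log-linear models. We settle the question for every full exponential family on a finite set. Either the model can be built by a sequence of binary splits, and the estimator is admissible for every sample size, or the estimator is inadmissible for all large sample sizes. The first case occurs exactly when the mean of the cell probabilities under each conjugate prior is the maximum likelihood fit to the prior counts. For hierarchical models it occurs exactly when the model is decomposable. In every nondecomposable graphical model, inadmissibility holds from six observations on. We also show that, with large groups, the fitted probabilities of an unsaturated logistic regression are inadmissible.

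\vspace{.3cm}

Keywords: admissibility, conjugate prior, decomposable models, log-linear models, logistic regression.

\vspace{.3cm}

AMS Subject classifications. Primary 62C15; Secondary 62H17.
\end{abstract}

\section{Introduction}

Suppose that $n$ independent observations are sorted into the cells of a finite table $\cI$ and that the vector $p$ of cell probabilities belongs to a log-linear model. The standard estimate of $p$ is the table of fitted proportions $\hat p$, that is, the maximum likelihood estimator, extended by continuity when there are too many empty cells. We ask whether $\hat p$ is admissible under quadratic loss. Hierarchical models for contingency tables are the main example, but we also allow structural zeros, numerical scores and offsets.

For the binomial and the saturated multinomial the answer is positive (Johnson, 1971; Alam, 1979; Brown, 1981). The Stein effect, which makes maximum likelihood inadmissible in Poisson tables (see Hara and Takemura, 2005), does not occur on finite sample spaces (Gutmann, 1982). The most general result that we know of is that of Meeden, Geyer, Lang and Funo (1998). They proved that $\hat p$ is admissible in decomposable models, and they placed their stepwise Bayes argument in the setting of discrete exponential families. To our knowledge the status of $\hat p$ in nondecomposable models has remained undecided, even for the $2\times2\times2$ table with no three-factor interaction.

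The existing negative results are of a different kind. Sackrowitz and Strawderman (1974) treat binomial parameters under order restrictions. Komaki (1996) improves on plug-in densities asymptotically, for Kullback-Leibler loss. For the logistic bioassay, where the merit of maximum likelihood was disputed by Berkson (1980), Ghosh and Sinha (1981) compare second order expansions of the risk.

Our purpose is to determine all the log-linear models in which $\hat p$ is admissible for every sample size. We start from the treatment of the Diaconis and Ylvisaker (1979) prior by Liu and Massam (2006). There the prior is indexed by fictive marginal counts, whether or not the model is decomposable, and its moments are ratios of normalising constants at shifted counts. We use this in two directions. It provides an admissible estimator in every log-linear model. It also shows that this estimator satisfies a multiplicative identity, because the normalising constants cancel around any cycle of tables. We prove that an estimator violating this identity is inadmissible, and we then find all the models in which $\hat p$ satisfies it for infinitely many $n$. They are the models built by successive binary splits, which we call sequential. In all other models and for all large $n$, some estimator has smaller risk than $\hat p$ at every positive $p$, whether or not $p$ belongs to the model.

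In \S2 we fix the notation and define sequential models. The conjugate prior and the positive results, which follow known lines, are in \S3. The necessary condition is derived in \S4. In \S5 we prove the characterization, give explicit sample sizes for hierarchical models and treat logistic regression. Three lemmas are proved in the Appendix.

\section{The log-linear model}
\subsection{The parametrization and the fitted values}

Let $c=(c_i,\,i\in\cI)$ be positive weights and let $\cM$ be a $d$-dimensional space of real functions on $\cI$ containing the constants. The model $\cP$ is the set of positive probability vectors $p$ such that $\log(p/c)\in\cM$. Every full exponential family on a finite set has this form. We assume that $\cM$ separates the cells, which is no real restriction (see Remark \ref{pool}).

A table $u$ with total $n$ has probability $\mu(u)p^u$, where $\mu(u)$ is the multinomial coefficient and $p^u=\prod_ip_i^{u_i}$. The table with a single observation, in cell $i$, is denoted $e_i$. We fix a positive definite matrix $L$, write $\|x\|^2=x^tLx$, and define the risk of an estimator $\delta$ as
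$$R(\delta,p)=\sum_u\mu(u)p^u\|\delta(u)-p\|^2 .$$
Admissibility refers to the parameter set $\cP$.

Let $a_i\in\cM^*$ be evaluation at the cell $i$. The sufficient statistic is $y=\sum_iu_ia_i$, which we call the \emph{margins} of $u$. It lies in the cone $\cC$ generated by the $a_i$. We write $|y|=y(1)$ and $P=\{y\in\cC:|y|=1\}$. The dual of $\cC$ is the cone $\cM_+$ of nonnegative functions in $\cM$.

A nonempty $F\subseteq\cI$ is a \emph{marginal set} if its indicator $1_F$ is in $\cM$, and we then write $y(F)=y(1_F)$. A marginal set $C$ is \emph{elementary} if every function in $\cM$ supported in $C$ is a multiple of $1_C$. An elementary set contains no other marginal set. If $J\neq\emptyset$ is the zero set of a function in $\cM_+$, the model on $J$ obtained by restricting $c$ and $\cM$ is called a \emph{face}. The faces correspond to the nonzero faces of $\cC$.

We use the following standard facts (Barndorff-Nielsen, 1978, Chapter 9; Fienberg and Rinaldo, 2012). The closure of $\cP$ is the union of its faces. The map $m\mapsto\sum m_ia_i$ is a homeomorphism from the closure of $\{ce^f:f\in\cM\}$ onto $\cC$. Its inverse $\hat m(y)$ is homogeneous of degree one, and it is positive and analytic on the interior of $\cC$. On the cone generated by a face $J$, it vanishes outside $J$ and agrees with the corresponding map for that face. The maximum likelihood estimator is $\hat p(y)=\hat m(y)/|y|$.

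On the interior of $\cC$ let $H$ be the Legendre transform of $f\mapsto\sum_ic_ie^{f_i}$. Then
\begin{equation}\label{grad}
DH(y)[a_i]=\log(\hat m_i/c_i),\qquad DH(y)[y]=H(y)+|y| .
\end{equation}
Moreover $D^2H=\Sigma^{-1}$, where $\Sigma$ is the bilinear form $\sum_i\hat m_if_ig_i$ on $\cM$, and one more differentiation gives
\begin{equation}\label{third}
D^3H(y)[v_1,v_2,v_3]=-\sum_i\hat m_i\,(\Sigma^{-1}v_1)_i(\Sigma^{-1}v_2)_i(\Sigma^{-1}v_3)_i .
\end{equation}
This expression is homogeneous of degree $-2$ in $y$.

\subsection{Sequential models}

Let $E$ be a marginal set of a model with space $\cM'$ and probabilities $p'$. To \emph{split} the model along $E$ is to replace each $i\in E$ by two twin cells $(i,0)$ and $(i,1)$, with probabilities $p'_i(1-q)$ and $p'_iq$. The new parameter $q\in(0,1)$ is common to all $i\in E$. The result is log-linear with $\cM=\cM'\oplus\R1_{E^1}$, where $E^0=E\times\{0\}$ and $E^1=E\times\{1\}$.

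\begin{definition}
A model is sequential if it can be obtained from the one-cell model by a succession of splits.
\end{definition}

These are particular staged tree models in the sense of Smith and Anderson (2008). We view the successive sets $E_t=E_t^0\cup E_t^1$, $t=1,\ldots,d-1$, as subsets of the final table. Then $E_1=\cI$, we may take $c=1$, and
\begin{equation}\label{seq}
p_i=\prod_{t:\,i\in E_t^1}q_t\prod_{t:\,i\in E_t^0}(1-q_t).
\end{equation}
The likelihood is maximized at $\hat q_t=y(E^1_t)/y(E_t)$, so that on the interior of $\cC$
\begin{equation}\label{seqmle}
\hat m_i(y)=|y|\prod_{(t,\epsilon):\,i\in E_t^\epsilon}\frac{y(E_t^\epsilon)}{y(E_t)} .
\end{equation}

\begin{lemma}\label{reorder}
Consider a sequential model.
\begin{enumerate}
\item[(i)] Its faces are sequential.
\item[(ii)] For any marginal set $F\neq\cI$, the splits can be chosen so that $E_1^0=F$.
\end{enumerate}
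\end{lemma}
The proof is in the Appendix.

\subsection{Some examples}

Let $\cI=\times_{\gamma\in V}\cI_\gamma$ with $|\cI_\gamma|\geq2$. Let $\cD$ be a class of subsets of $V$ which contains the singletons and is closed under taking subsets. The \emph{hierarchical} model has $c=1$, and $\cM$ is spanned by the functions of $i_D$, $D\in\cD$. Its graph has the two-element members of $\cD$ as edges. The model is \emph{graphical} if every complete set is in $\cD$. It is \emph{decomposable} if, in addition, there is no chordless cycle of length four or more.

Decomposable models are sequential. Indeed the variables can be ordered so that the earlier neighbours of each variable form a complete set (Lauritzen, 1996, Chapter 2). A configuration of these neighbours is a marginal set, and $|\cI_\gamma|-1$ splits for each configuration add the variable $\gamma$.

Quasi-independence in a $3\times3$ table without the cell $(3,3)$ is also sequential. We create the three columns, split row 3 off the first two columns, and split what remains into rows 1 and 2. On the other hand the Hardy-Weinberg model $((1-q)^2,2q(1-q),q^2)$ is not sequential, since $\cI$ is its only marginal set. Neither is the $2\times2$ table with a known odds ratio different from 1, since $\log c\notin\cM$.

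\section{The conjugate prior and an admissible estimator}
\subsection{The prior mean of the cell probabilities}

Fix a baseline cell and let $\theta$ range over the functions in $\cM$ which vanish there, so that $p(\theta)\propto ce^\theta$. For fictive margins $s\in\cM^*$, the conjugate prior is
$$\pi(d\theta\,|\,s)=I(s)^{-1}\exp\Big\{s(\theta)-|s|\log\sum_ic_ie^{\theta_i}\Big\}d\theta=I(s)^{-1}\exp\big\{s(\log(p/c))\big\}\,d\theta .$$
The normalising constant $I(s)$ is finite when $s$ is interior to $\cC$ (Diaconis and Ylvisaker, 1979, Theorem 1). Multiplying the density by $p_i/c_i$ adds one fictive observation to cell $i$. The prior mean of $p_i$ is therefore
\begin{equation}\label{ratio}
\tilde p_i(s)=c_i\,\frac{I(s+a_i)}{I(s)} .
\end{equation}
If $s\neq0$ is on the boundary of $\cC$, we define $\tilde p(s)$ in the same way within the face whose cone has $s$ in its relative interior. Taking for $s$ the observed margins $y$ gives an estimator. The next proposition is the stepwise Bayes argument of Brown (1981) and Meeden et al.\ (1998), and we claim no novelty for it.

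\begin{prop}\label{stepwise}
In every log-linear model and for every $n\geq1$, the estimator $\tilde p(y)$ is admissible.
\end{prop}
\begin{pff}
Suppose that $R(\delta,p)\leq R(\tilde p,p)$ on $\cP$. By continuity this holds on every face. Let $J$ be a face and assume, by induction on its dimension, that $\delta=\tilde p$ for all tables supported in a proper face of $J$. For $p$ in the face $J$, the difference of the risks is then a sum over the tables whose margins $y$ are in the relative interior of the cone of $J$. Each term is integrable with respect to $d\theta$ on that face. Writing $I_J$ for the normalising constant of the face, we obtain after integration
$$\sum_u\mu(u)\,c^u\,I_J(y)\,\|\delta(u)-\tilde p(y)\|^2\leq0 .$$
Hence $\delta=\tilde p$ for these tables too. The case $J=\cI$ ends the proof.
\end{pff}

\subsection{The conjugate prior when the model is sequential}

\begin{prop}\label{beta}
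In a sequential model, $\tilde p(s)=\hat p(s)$ for every nonzero $s\in\cC$.
\end{prop}
\begin{pff}
By Lemma \ref{reorder}(i) we may assume that $s$ is interior. From (\ref{seq}),
$$\log p=\sum_t\Big(1_{E_t^1}\log\frac{q_t}{1-q_t}+1_{E_t}\log(1-q_t)\Big).$$
In the basis $1,1_{E^1_1},\ldots,1_{E^1_{d-1}}$, the coefficient of $1_{E^1_t}$ is the logit of $q_t$ plus a function of $q_{t+1},\ldots,q_{d-1}$. The Jacobian matrix is triangular, and $d\theta$ is proportional to $\prod_tdq_t/(q_t(1-q_t))$. Under $\pi(\cdot\,|\,s)$ the $q_t$ are therefore independent beta variables with parameters $s(E^1_t)$ and $s(E^0_t)$. Each $q_t$ occurs at most once in (\ref{seq}), and taking expectations gives (\ref{seqmle}) divided by $|s|$.
\end{pff}

For decomposable models this prior is the hyper Dirichlet of Dawid and Lauritzen (1993), and the two propositions give the theorem of Meeden et al.

\section{A necessary condition for admissibility}
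\subsection{An improvement along a cycle of tables}

By a \emph{cycle} we mean distinct possible tables $u_1,\ldots,u_r$, $r\geq2$, and cells $i_t,j_t$ such that
$$u_t+e_{i_t}=u_{t+1}+e_{j_{t+1}},$$
the indices being taken modulo $r$. For an estimator of the form (\ref{ratio}) the normalising constants cancel, and
\begin{equation}\label{cycle}
\prod_t\delta_{i_t}(u_t)=\prod_t\delta_{j_t}(u_t).
\end{equation}
This is a fixed sample size form of the symmetry of exchangeable predictions (see Fortini, Ladelli and Regazzini, 2000). We say that $\delta$ is \emph{improvable} if some estimator with values in the probability simplex has strictly smaller risk at every positive probability vector, in the model or not. An improvable estimator is inadmissible.

\begin{lemma}\label{improve}
An estimator which violates (\ref{cycle}) on some cycle is improvable.
\end{lemma}
\begin{pff}
The linear system $b_t\delta_{i_t}(u_t)-b_{t-1}\delta_{j_t}(u_t)=-1$, $t=1,\ldots,r$, has a solution $b$, since its determinant is the difference of the two sides of (\ref{cycle}). Let $h_t=b_te_{i_t}-b_{t-1}e_{j_t}$. Then $h_t\cdot\delta(u_t)=-1$ and, for every $p$,
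$$\sum_tp^{u_t}\,h_t\cdot p=\sum_tb_t\big(p^{u_t+e_{i_t}}-p^{u_{t+1}+e_{j_{t+1}}}\big)=0 .$$
Put $\delta'(u_t)=\delta(u_t)+\varepsilon L^{-1}h_t/\mu(u_t)$, and $\delta'=\delta$ on the other tables. We obtain
$$R(\delta',p)-R(\delta,p)=\sum_tp^{u_t}\Big(-2\varepsilon+\varepsilon^2\,\frac{h_t\cdot L^{-1}h_t}{\mu(u_t)}\Big).$$
For small $\varepsilon>0$ every bracket is negative. Projecting $\delta'$ on the simplex in the norm $\|\cdot\|$ does not increase the loss.
\end{pff}

Adding $e_i$, $e_j$ and $e_k$ in turn to a table with total $n-1$ and margins $z$ gives a cycle of length three. For $\hat p$, condition (\ref{cycle}) reads
\begin{equation}\label{triangle}
\frac{\hat m_j(z+a_i)\,\hat m_k(z+a_j)\,\hat m_i(z+a_k)}{\hat m_k(z+a_i)\,\hat m_i(z+a_j)\,\hat m_j(z+a_k)}=1,
\end{equation}
which is to be understood as the equality of numerator and denominator. We call the model \emph{coherent at $n$} if (\ref{triangle}) holds for all such $z$ and all distinct $i,j,k$. Coherence does not involve $L$ and is inherited by the faces. If it fails, $\hat p$ is improvable at the sample size $n$.

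\subsection{The differential form of the condition}

Let
$$T_{ijk}(y)=-D^3H(y)[a_i-a_j,\;a_j-a_k,\;a_k-a_i].$$

\begin{lemma}\label{stokes}
For $z$ interior to $\cC$, the logarithm of the left side of (\ref{triangle}) is
\begin{equation}\label{integral}
\iint_{\alpha,\beta\geq0,\;\alpha+\beta\leq1}T_{ijk}\big(z+\alpha a_i+\beta a_j+(1-\alpha-\beta)a_k\big)\,d\alpha\,d\beta .
\end{equation}
If the model is coherent at infinitely many $n$, every $T_{ijk}$ vanishes identically.
\end{lemma}
\begin{pff}
Let $g(\alpha,\beta)$ be the value of $H$ at the point appearing in (\ref{integral}). By (\ref{grad}) the logarithm equals
$$g_\beta(1,0)-g_\alpha(0,1)+(g_\alpha-g_\beta)(0,0)=\int_0^1\big(g_{\alpha\beta}(t,0)-g_{\alpha\beta}(0,t)\big)dt=\iint(g_{\alpha\alpha\beta}-g_{\alpha\beta\beta})\,d\alpha\,d\beta,$$
which is (\ref{integral}). Given $y$ in the relative interior of $P$, choose tables with total $n-1$ whose margins satisfy $z_n/n\to y$. By homogeneity, $n^2$ times (\ref{integral}) tends to $T_{ijk}(y)/2$. This proves the second statement.
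\end{pff}

\begin{lemma}\label{facet}
Let $\ell\in\cM_+$ be nonzero and such that every function in $\cM$ vanishing on $\{\ell=0\}$ is a multiple of $\ell$. Let $y$ vary in the interior of $\cC$ so that $\hat m_i$ has a finite positive limit if $\ell_i=0$ and tends to $0$ otherwise. If $D^3H(y)[v_1,v_2,v_3]=0$ throughout, then $v_1(\ell)v_2(\ell)v_3(\ell)=0$.
\end{lemma}
\begin{pff}
Let $\varepsilon=\Sigma(\ell,\ell)$, which tends to 0. We have $\hat m_i=O(\varepsilon)$ when $\ell_i>0$, so $\Sigma(\ell,f)=O(\varepsilon)$ for each $f\in\cM$. On a complement of $\R\ell$, the form $\Sigma$ has a positive definite limit. Block inversion gives $\Sigma^{-1}v=\varepsilon^{-1}v(\ell)\ell+O(1)$. By (\ref{third}),
$$D^3H(y)[v_1,v_2,v_3]=-\varepsilon^{-3}v_1(\ell)v_2(\ell)v_3(\ell)\sum_i\hat m_i\ell_i^3+O(\varepsilon^{-1}).$$
Since $\sum\hat m_i\ell_i^3$ is of exact order $\varepsilon$, the conclusion follows.
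\end{pff}

\begin{lemma}\label{ridge}
Suppose that $d\geq2$ and that every $T_{ijk}$ vanishes identically.
\begin{enumerate}
\item[(i)] The cone $\cM_+$ is generated by the indicators of the elementary sets.
\item[(ii)] There are smooth functions $\psi_F$ on $(0,1)$, indexed by the marginal sets $F\neq\cI$, and polynomials $Q_i$ such that, on the relative interior of $P$,
\begin{equation}\label{ridgeform}
\log\hat p_i(y)=\sum_{F\ni i,\;F\neq\cI}\psi_F(y(F))+Q_i(y),\qquad i\in\cI .
\end{equation}
\end{enumerate}
\end{lemma}
The proof is in the Appendix.

\section{The models in which maximum likelihood is admissible}
\subsection{The general log-linear model}

We say that a model has a \emph{product formula} if there are integers $\kappa_F$, indexed by the marginal sets, such that on the interior of $\cC$
\begin{equation}\label{product}
\hat m_i(y)=\prod_{F\ni i}y(F)^{\kappa_F},\qquad i\in\cI .
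\end{equation}
The exponents are unique, since the linear forms $y(F)$ are pairwise nonproportional. Products of linear forms describe rational maximum likelihood estimators in general (Huh, 2014; Duarte, Marigliano and Sturmfels, 2021), but we shall not need that theory. We put
$$\nu=\sum_{F:\,\kappa_F<0}|\kappa_F| .$$
By (\ref{seqmle}), a sequential model with $d\geq2$ has a product formula with $\nu\leq d-2$.

\begin{lemma}\label{exponents}
Suppose that (\ref{product}) holds.
\begin{enumerate}
\item[(i)] We have $\kappa_F=1$ if $F$ is elementary and $\kappa_F\leq0$ otherwise.
\item[(ii)] Let $d\geq2$ and let $C$ be elementary. The face $J=\cI\setminus C$ has a space of dimension $d-1$ and a product formula with exponents $\kappa^J_G=\sum_{F:\,F\cap J=G}\kappa_F$.
\item[(iii)] There are exactly $d+\nu$ elementary sets.
\item[(iv)] A marginal set $S$ has at most $1-\kappa_S$ partitions into two elementary sets.
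\end{enumerate}
\end{lemma}
The proof is in the Appendix. We shall also use the following consequence of the definition of an elementary set $C$:
\begin{equation}\label{trace}
\mbox{two distinct marginal sets with the same trace $G$ on $\cI\setminus C$ must be $G$ and $G\cup C$.}
\end{equation}

\begin{prop}\label{classification}
A model which is coherent at infinitely many $n$ is sequential.
\end{prop}
\begin{pff}
We use induction on $d$. For $d=1$ there is a single cell. Let $d\geq2$. All proper faces are sequential by the induction hypothesis, and Lemma \ref{ridge} applies by Lemma \ref{stokes}. In particular the indicators of the elementary sets span $\cM$. In the corresponding coordinates the $a_i$ are distinct vectors of zeros and ones, so each of them is a vertex of $P$.

Say that $C$ \emph{crosses} $F$ if it meets both $F$ and its complement $F^c$. Suppose that some marginal set $F\neq\cI$ is crossed by no elementary set. Then $\cM$ is the direct sum of the spaces of the faces $F$ and $F^c$. We obtain the model by splitting one cell in two and then building these two faces. We may therefore assume that every marginal set $F\neq\cI$ is crossed by an elementary set. This forces $d\geq3$.

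\vspace{2mm}
\noindent\emph{Step 1. The model has a product formula.}
Let $F\neq\cI$ be marginal, let $C$ be an elementary set crossing it, and let $J=\cI\setminus C$. Neither $F$ nor $F^c$ is contained in $C$, so $F\cap J$ is a nonempty proper subset of $J$. By (\ref{trace}), no other marginal set has this trace.

Fix $i\in F\cap J$ and let $y$ in (\ref{ridgeform}) tend to a point in the relative interior of the facet of $P$ given by $J$. All terms other than $\psi_J(y(J))$ converge, so $\psi_J$ has a finite limit at 1. We compare the resulting identity with the product formula of the sequential face $J$, whose exponents we denote $\kappa^J_G$. It follows that
$$\sum_{G\ni i,\;G\neq J}\Big(\sum_{F':\,F'\cap J=G}\psi_{F'}(y(G))-\kappa_G^J\log y(G)\Big)$$
is a polynomial on the facet, the outer sum being over the marginal sets of $J$. For each $G\neq F\cap J$ in this sum there is a direction $v$ parallel to the facet with $v(G)=0\neq v(F)$, since $G$ and $F\cap J$ are neither equal nor complementary in $J$. Differentiating in all these directions shows that $\psi_F(t)=\kappa_F\log t$ plus a polynomial, with the integer $\kappa_F=\kappa^J_{F\cap J}$.

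After changing the polynomials $Q_i$ we thus have $\hat p_i=e^{Q_i}\prod_{F\ni i,\,F\neq\cI}y(F)^{\kappa_F}$ on the relative interior of $P$. Exponentials of polynomials which are distinct modulo constants are linearly independent over the rational functions. (Restrict a relation to a generic line, extend it analytically and compare growth at infinity.) In the identity $\sum\hat p_i=1$, group the cells according to $Q_i$ modulo constants. The rational coefficient of each group is positive inside $P$, so all the $Q_i$ are constant. Letting $y\to a_i$ gives $Q_i=0$.

In particular $\log\hat p\in\cM$, and we may take $c=1$. Differentiating $\sum\hat p_i=1$ and using $\sum_{i\in F}\hat p_i=y(F)$ shows that $\sum_{F\neq\cI}\kappa_F1_F$ is constant. We choose the integer $\kappa_\cI$ so that $\sum_F\kappa_F1_F=1$. Then (\ref{product}) holds by homogeneity.

\vspace{2mm}
\noindent\emph{Step 2. A counting argument.}
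Call two elementary sets $C,C'$ \emph{partners} if they are disjoint and $\kappa_{C\cup C'}<0$. By Lemma \ref{exponents}(iv) there are at most $\sum_{\kappa_S<0}(1+|\kappa_S|)\leq2\nu$ pairs of partners. Let $C$ be an elementary set with the least number of partners, say $b$, and let $J=\cI\setminus C$. By Lemma \ref{exponents}(iii),
\begin{equation}\label{count1}
b\,(d+\nu)\leq4\nu .
\end{equation}
By (\ref{trace}) and Lemma \ref{exponents}(i), the sum defining $\kappa^J_G$ has terms of opposite signs exactly when $G$ is a partner of $C$, and the positive term is then 1. The value of $\nu$ for the face $J$ is therefore $\nu-b$. Since this face is sequential,
\begin{equation}\label{count2}
\nu\leq d-3+b .
\end{equation}
Now (\ref{count1}) gives $b\leq3$, so $\nu\leq d$ by (\ref{count2}). Then (\ref{count1}) gives $b\leq2$, so $\nu\leq d-1$. A last use of (\ref{count1}) gives $b\leq1$.

\vspace{2mm}
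\noindent\emph{Step 3. The last split.}
We choose a sequence of splits for $J$. If $C$ has a partner $C'\neq J$, we take it to begin with $E_1^0=C'$, as Lemma \ref{reorder}(ii) allows. Let $E^0,E^1$ be the two parts of the last split, and let $v=a_i-a_j$ for twin cells $i\in E^1$, $j\in E^0$. By (\ref{seqmle}), $E^0$ and $E^1$ have exponent 1 in the face $J$, and $v(G)=0$ for every other $G$ with $\kappa_G^J\neq0$. A partner $C'$ has $\kappa^J_{C'}\leq0$, so it is not a part of the last split. It is then either $J$ or a part of an earlier split, and $v(C')=0$.

Let $F$ be a marginal set with $\kappa_F\neq0$ and $v(F)\neq0$. Its trace $G$ on $J$ is not a partner of $C$, so there is no cancellation in $\kappa_G^J$. Hence $G$ is $E^0$ or $E^1$, $\kappa_F=1$, and $F$ is determined by $G$. There are thus exactly two such sets. They are elementary, and we name them so that $v(C_0)=-1$ and $v(C_1)=1$.

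By (\ref{product}), $\sum_l\hat m_l(y+tv)$ is a polynomial in $t$ in which each cell of $C_0\cap C_1$, and no other cell, contributes a negative multiple of $t^2$. This sum is the constant $|y|$, so $C_0\cap C_1=\emptyset$.

For $l\in C_0$, the vector $a_l+v$ now takes the value 0 or 1 on every elementary set. By Lemma \ref{ridge}(i) it lies in $P$. A vector of zeros and ones which is a convex combination of such vectors equals one of them, so $a_l+v=a_{l'}$ for some $l'\in C_1$. The same holds with $-v$, and translation by $v$ therefore pairs the cells of $C_0$ with those of $C_1$.

The space $\cM'=\{f\in\cM:v(f)=0\}$ consists of functions constant on these pairs. It contains $1$ and $1_{C_0\cup C_1}$, and $\cM=\cM'\oplus\R1_{C_1}$. The model is therefore the split along $C_0$ of its face $\cI\setminus C_1$, which is sequential.
\end{pff}

We can now state the main result.

\begin{theorem}\label{main}
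For a log-linear model with multinomial sampling and any positive definite quadratic loss, the following are equivalent.
\begin{enumerate}
\item[(a)] The model is sequential.
\item[(b)] For every $s$ interior to $\cC$, the mean of $p$ under the conjugate prior $\pi(\cdot\,|\,s)$ is $\hat p(s)$.
\item[(c)] The estimator $\hat p$ is admissible for every sample size.
\item[(d)] The estimator $\hat p$ is admissible for infinitely many sample sizes.
\end{enumerate}
If these conditions fail, there is an $n_0$, depending only on the model, such that $\hat p$ is improvable for every $n\geq n_0$.
\end{theorem}
\begin{pff}
By Propositions \ref{stepwise} and \ref{beta}, (a) implies (b) and (c), and clearly (c) implies (d). If (b) holds, (\ref{ratio}) gives (\ref{triangle}) for interior $z$, and by continuity for all $z\in\cC$. Then (a) follows from Proposition \ref{classification}. If (a) fails, the same proposition shows that coherence fails for all large $n$. By Lemma \ref{improve}, $\hat p$ is improvable for these $n$, and (d) fails.
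\end{pff}

\begin{remark}\label{pool}
{\rm If $\cM$ does not separate the cells, pool the cells having the same $a_i$ and add their weights. The vectors $\hat p$ and $\tilde p$ are obtained from their pooled versions by fixed proportions, which cancel in (\ref{triangle}). Proposition \ref{stepwise} and Lemma \ref{improve} do not use separation. The theorem therefore holds with (a) read for the pooled model.}
\end{remark}

\subsection{Hierarchical models}

For hierarchical models we can give an explicit sample size. For a nondecomposable model, let $\rho=3$ if the graph has a chordless cycle of length at least four. Otherwise let $\rho\geq3$ be the smallest size of a complete set which is not in $\cD$.

\begin{theorem}\label{hier}
In a hierarchical model, $\hat p$ is admissible for every $n$ if and only if the model is decomposable. In a nondecomposable model $\hat p$ is improvable for every $n\geq2^{\rho-1}+4$, and for every $n\geq6$ if $\rho=3$.
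\end{theorem}
The case $\rho=3$ includes all nondecomposable graphical models, and the pairwise interaction (Ising) model on any graph which is not a forest.

\vspace{2mm}
\begin{pff}
Decomposable models are sequential, so let the model be nondecomposable. Let $A$ be the cycle or the complete set defining $\rho$. Restricting the variables in $A$ to two levels and fixing the others gives a face. In the case of a cycle $\gamma_1,\ldots,\gamma_l$, we pass to the further face $i_{\gamma_3}=\cdots=i_{\gamma_l}$. In both cases we obtain the model for $\rho$ binary variables in which only the highest interaction is zero. It suffices to show that this model is not coherent at $n$.

Let $\sigma_r=\pm1$ be the parity of the cell $r$, so that there are $h=2^{\rho-1}\geq4$ even cells and $h$ odd cells. By M\"obius inversion, $\cM=\{f:\sum\sigma_rf_r=0\}$. Two tables have the same margins if and only if they differ by a multiple of $\sigma$. Put
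$$B=\sum_r1/\hat m_r,\qquad g_r=\frac{\sigma_r}{B\hat m_r},\qquad\mbox{so that}\quad\sum_r|g_r|=1 .$$
One checks at once that $(\Sigma^{-1}a_i)_r=(1_{\{r=i\}}-\sigma_rg_i)/\hat m_r$. Let $i,j,k$ be distinct even cells, $\Gamma=(g_i-g_j)(g_j-g_k)(g_k-g_i)$ and $\bar g=g_i+g_j+g_k$. By (\ref{third}),
\begin{align}
B^{-2}T_{ijk}&=\sum_{\rm cyclic}g_i^2(g_j-g_k)(1+\bar g-3g_i)-\Gamma\sum_r\sigma_rg_r^2\nonumber\\
&=-\Gamma\Big(1-2\bar g+\sum_r\sigma_rg_r^2\Big),\label{Tform}
\end{align}
because the cyclic sums of $g_i^2(g_j-g_k)$ and $g_i^3(g_j-g_k)$ are $-\Gamma$ and $-\Gamma\bar g$.

Let $n\geq h+4$ and $N=n-h-2\geq2$. Take the table with one observation in each even cell, $N$ more in $i$ and one more in $j$. Its margins $z$ are interior, since subtracting $\sigma/2$ makes the table positive. At an interior point of the triangle in (\ref{integral}), there is a $t\in(0,1)$ such that
$$\hat m_i=t+N+\alpha\;>\;\hat m_j=t+1+\beta\;>\;\hat m_k=t+1-\alpha-\beta,$$
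the other even cells have fitted value $t$, and the odd cells have fitted value $1-t$. Thus $\Gamma$ has a constant nonzero sign.

Let $\omega$ be the common value of $|g_r|$ on the odd cells and let $l$ be a fourth even cell. We have $g_i<\omega$, $g_j<\omega$, $g_k<g_l$ and $h\omega<1$. Therefore
$$1-2\bar g\geq h\omega+g_l-\bar g>(h-2)\omega,\qquad\sum_r\sigma_rg_r^2>-h\omega^2>-\omega .$$
The bracket in (\ref{Tform}) is positive, so (\ref{integral}) is not zero and coherence fails.

There remain $n=6,7$ for $h=4$. Take one observation in each even cell and $N=n-5$ more in the even cell $i$. Let $j$ be another even cell and $k$ an odd cell. At $z+a_i$, $z+a_j$ and $z+a_k$, let $t_1,t_2,t_3$ be the fitted value of the remaining even cells. Put $x_r=(1-t_r)/t_r$ and $U(x)=N+1+Nx$. The products of the fitted values over the even and over the odd cells are equal, which gives
$$x_1^4=N+2+(N+1)x_1,\qquad x_2^4=(2+x_2)U(x_2),\qquad x_3^3(2x_3+1)=U(x_3).$$
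Each equation has a single positive root. The left side of (\ref{triangle}) is
$$\frac{t_1(1-t_2)(N+t_3)}{(1-t_1)(N+t_2)t_3}=\frac{x_2\,U(x_3)}{x_1\,U(x_2)} .$$
For $N=1$ we have $x_1>3/2$, $x_2=2$ and $x_3=1$, and the ratio is $3/(2x_1)<1$. For $N=2$ we have $x_1>1.7$, $x_2<2.5$ and $x_3<1.2$, and the ratio is less than $13.5/13.6$.
\end{pff}

The number 6 in Theorem \ref{hier} cannot be lowered.

\begin{prop}
In the $2\times2\times2$ table with no three-factor interaction, $\hat p$ is admissible if and only if $n\leq5$.
\end{prop}
\begin{pff}
Let $n\leq5$. The proper faces are saturated, so $\hat p=\tilde p$ on the boundary of $\cC$. In the last stage of the proof of Proposition \ref{stepwise}, we may replace $d\theta$ by any finite measure on $\cP$ whose posterior mean is $\hat p$ for the tables with interior margins. These are the tables which occupy all even cells or all odd cells. There are none if $n\leq3$. If $n=4$, their margins are $y_0=\frac12\sum a_r$, and the point mass at the uniform distribution will do.

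If $n=5$, the margins are $y_0+a_i$. The fitted values are $1+t$ in cell $i$, $t$ in the other cells of the same parity and $1-t$ elsewhere, where $(1+t)t^3=(1-t)^4$. Thus $0.4<t<0.45$. Let $\tau$ be a finitely supported probability on $\cP$, invariant under the permutations of the cells which preserve or exchange the two parity classes. For the prior $\tau(dp)/\prod_{r\;\rm even}p_r$, the posterior mean is $8\int p_i\,p\,d\tau$. By symmetry it equals $\hat p$ if and only if
$$\int\Big(\sum_rp_r^2,\;\big(\sum_r\sigma_rp_r\big)^2\Big)d\tau=\Big(\frac{1+t}5,\;\frac{8t-3}5\Big).$$
The right side is interior to the triangle with vertices $(1/8,0)$, $(1/2,0)$ and $(1,1)$. These are the values of the integrand at the uniform distributions on $\cI$, on two cells of opposite parity and on a single cell. All three are limits of points of $\cP$. A mixture of three nearby points of $\cP$, once symmetrized, gives $\tau$.
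\end{pff}

\subsection{Logistic regression}

Let $Y_s$ be finitely many independent binomial variables with sizes $n_s$ and probabilities $\pi_s$, whose logits are $\eta_s=\beta\cdot x_s$. The loss is $\sum_s(\delta_s-\pi_s)^2$. We assume that the design vectors $x_s$ are nonzero and distinct up to sign, and that $n_s/n\to\lambda_s>0$ as $n\to\infty$.

\begin{theorem}\label{logistic}
If the $x_s$ are linearly independent, the maximum likelihood estimator of $(\pi_s)$ is admissible. Otherwise it is inadmissible for all large $n$.
\end{theorem}
The second case includes the two-parameter logistic bioassay with three or more doses.

\vspace{2mm}
\begin{pff}
In the first case the estimator is $(Y_s/n_s)$, and the proof of Proposition \ref{stepwise} applies with independent beta posteriors.

Suppose now that the $x_s$ are dependent and that the estimator is admissible for infinitely many $n$. The cells are $(s,\epsilon)$ with $\epsilon=0,1$, and $\cM$ consists of the functions $\gamma_s+\epsilon\,\beta\cdot x_s$. The fitted probabilities are $\hat m_{s\epsilon}/n_s$. Lemma \ref{improve} holds with the same proof, the simplex being replaced by a product of segments. Hence (\ref{cycle}) holds on every cycle for these $n$.

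Choose a subspace of least dimension $r$ such that the design vectors lying in it are dependent. Choose $\xi$ orthogonal to this subspace and to no design vector outside it. In the groups outside it, fix $Y_s=n_s$ or $0$ according to the sign of $\xi\cdot x_s$. The fitted values of the remaining groups are then those of the regression on these groups alone. We may therefore assume that the design spans $\R^r$, has more than $r$ vectors, and that any $r$ of them are independent.

For two groups $s\neq t$, write $i,j,k,l$ for the cells $(s,1),(s,0),(t,1),(t,0)$. Adding $e_i+e_k$, $e_j+e_k$, $e_j+e_l$ and $e_i+e_l$ to a positive table gives a cycle, with margins $y_1,\ldots,y_4$ say. By (\ref{grad}), condition (\ref{cycle}) is
$$DH(y_1)[a_j-a_l]+DH(y_2)[a_l-a_i]+DH(y_3)[a_i-a_k]+DH(y_4)[a_k-a_j]=0 .$$
Let the tables, divided by $n$, tend to $(\lambda_s\pi_s,\lambda_s(1-\pi_s))_s$ for a given $\beta$, and expand about the centre of the four points. The terms in $DH$ and $D^2H$ cancel, the term in $D^3H$ is half the expression below, and the remainder is $O(n^{-3})$. Multiplying by $n^2$ we find that at the limit, for every $\beta$,
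\begin{equation}\label{square}
D^3H[a_i-a_j,\;a_k-a_l,\;a_i+a_j-a_k-a_l]=0 .
\end{equation}

Let $\xi\neq0$ be orthogonal to $r-1$ design vectors. Lemma \ref{facet} applies to $\ell(s,\epsilon)=\epsilon\,\xi\cdot x_s+\max(-\xi\cdot x_s,0)$ as $\beta$ goes to infinity along $-\xi$. It gives $|\xi\cdot x_s|=|\xi\cdot x_t|$ whenever both are nonzero. Thus the coefficients of the linear relation between any $r+1$ design vectors are equal in absolute value.

This excludes $r=1$. It also shows that, once $r$ design vectors are taken as a basis, every other one is a signed sum of them. If there were two others, their sum would be twice a signed sum of between 1 and $r-1$ basis vectors, which is impossible. So there are exactly $r+1\geq3$ vectors, and after exchanging success and failure in some groups, $\sum_sx_s=0$.

Let $\partial_s$ be the derivative in the direction $a_{s1}-a_{s0}$, and put
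$$b_s=1-2\pi_s,\qquad w_s=\frac1{\lambda_s\pi_s(1-\pi_s)},\qquad W=\sum_sw_s .$$
Inverting the information matrix gives $K_{st}=\partial_t\eta_s=w_s1_{\{s=t\}}-w_sw_t/W$. We also have $\partial_t\log w_s=-b_sK_{st}$ and $\partial_sb_s=-2\pi_s(1-\pi_s)K_{ss}$. By (\ref{grad}), equation (\ref{square}) says that $\partial_s\partial_t\log(w_s/w_t)=0$, that is
\begin{equation}\label{bk}
\partial_s(b_sK_{st})=\partial_t(b_tK_{st}).
\end{equation}
At $\eta=0$ this gives $K_{ss}=K_{tt}$, or $(w_s-w_t)(W-w_s-w_t)=0$. All the $\lambda_s$ are therefore equal, and by homogeneity we take them to be 1.

Now take $\eta_2=-\eta_3\neq0$ and the other $\eta_s$ equal to 0. Then $w_2=w_3=w>4$, the other $w_s$ equal 4, $b_1=0$ and $b_2^2w=w-4$. Dividing (\ref{bk}) for the groups 1 and 2 by $K_{12}$, we get
$$\frac{2(4-w)}W=b_2\,\partial_2\log\frac{w_1w_2}W=-b_2^2w\Big(1-\frac{2w}W\Big)=\frac{(4-w)(W-2w)}W .$$
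Hence $W-2w=2$. But $W-2w=4(r-1)\geq4$, a contradiction.
\end{pff}

\section{Conclusion}

We have shown that the admissibility of maximum likelihood in decomposable models extends to the sequential models and, at large sample sizes, to no other log-linear model. The conjugate prior gives the dividing line. Its mean $\tilde p$ is always admissible, and $\hat p$ is admissible for infinitely many $n$ only when it coincides with $\tilde p$. A closed form for $\hat p$ is not enough, as the Hardy-Weinberg model shows.

The dominating estimator of Lemma \ref{improve} changes $\hat p$ on only three or four tables, and its values need not lie in the model. We have not determined the largest possible reduction of the risk, and we do not claim that $\tilde p$ dominates $\hat p$. Outside the hierarchical class our $n_0$ is not explicit, and among product-multinomial schemes we have treated only binary logistic regression.

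\section{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{1.5mm}
Alam, K. (1979). Estimation of multinomial probabilities. {\it Ann. Statist.}, {\bf 7}, 282-283.

Barndorff-Nielsen, O. (1978). {\it Information and Exponential Families in Statistical Theory.} Wiley.

Berkson, J. (1980). Minimum chi-square, not maximum likelihood! {\it Ann. Statist.}, {\bf 8}, 457-487.

Brown, L.D. (1981). A complete class theorem for statistical problems with finite sample spaces. {\it Ann. Statist.}, {\bf 9}, 1289-1300.

Dawid, A.P. and Lauritzen, S.L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. {\it Ann. Statist.}, {\bf 21}, 1272-1317.

Diaconis, P. and Shahshahani, M. (1984). On nonlinear functions of linear combinations. {\it SIAM J. Sci. Statist. Comput.}, {\bf 5}, 175-191.

Diaconis, P. and Ylvisaker, D. (1979). Conjugate priors for exponential families. {\it Ann. Statist.}, {\bf 7}, 269-281.

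Duarte, E., Marigliano, O. and Sturmfels, B. (2021). Discrete statistical models with rational maximum likelihood estimator. {\it Bernoulli}, {\bf 27}, 135-154.

Fienberg, S.E. and Rinaldo, A. (2012). Maximum likelihood estimation in log-linear models. {\it Ann. Statist.}, {\bf 40}, 996-1023.

Fortini, S., Ladelli, L. and Regazzini, E. (2000). Exchangeability, predictive distributions and parametric models. {\it Sankhy\=a A}, {\bf 62}, 86-109.

Ghosh, J.K. and Sinha, B.K. (1981). A necessary and sufficient condition for second order admissibility with applications to Berkson's bioassay problem. {\it Ann. Statist.}, {\bf 9}, 1334-1338.

Gutmann, S. (1982). Stein's paradox is impossible in problems with finite sample space. {\it Ann. Statist.}, {\bf 10}, 1017-1020.

Hara, H. and Takemura, A. (2005). Improving on the maximum likelihood estimators of the means in Poisson decomposable graphical models. Technical report METR 2005-08, University of Tokyo.

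Huh, J. (2014). Varieties with maximum likelihood degree one. {\it J. Algebr. Stat.}, {\bf 5}, 1-17.

Johnson, B.McK. (1971). On the admissible estimators for certain fixed sample binomial problems. {\it Ann. Math. Statist.}, {\bf 42}, 1579-1587.

Komaki, F. (1996). On asymptotic properties of predictive distributions. {\it Biometrika}, {\bf 83}, 299-313.

Lauritzen, S.L. (1996). {\it Graphical Models.} Oxford University Press.

Liu, J. and Massam, H. (2006). The conjugate prior for discrete hierarchical log-linear models. arXiv preprint.

Meeden, G., Geyer, C., Lang, J. and Funo, E. (1998). The admissibility of the maximum likelihood estimator for decomposable log-linear interaction models for contingency tables. {\it Comm. Statist. Theory Methods}, {\bf 27}, 473-493.

Sackrowitz, H. and Strawderman, W. (1974). On the admissibility of the M.L.E. for ordered binomial parameters. {\it Ann. Statist.}, {\bf 2}, 822-828.

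Smith, J.Q. and Anderson, P.E. (2008). Conditional independence and chain event graphs. {\it Artificial Intelligence}, {\bf 172}, 42-68.
\par}

\section{Appendix}
\subsection{Proof of Lemma \ref{reorder}}

Both parts are proved by induction on $d$, the case $d=1$ being trivial. Let the last split be along $E$, starting from the model with space $\cM'$.

(i) Let $J$ be the zero set of $f\in\cM_+$. Since $1_{E^0}+1_{E^1}\in\cM'$, we can write $f=f'+\alpha1_{E^\epsilon}$ with $f'\in\cM'$, $\alpha\geq0$ and $\epsilon\in\{0,1\}$. Every value of $f'$ is a value of $f$, so $f'\geq0$ and its zero set $J'$ is a sequential face of the previous model. If $\alpha>0$ or $J'\cap E=\emptyset$, the face $J$ is a copy of $J'$. Otherwise it is the split of $J'$ along $J'\cap E$.

(ii) We prove a stronger statement. For any partition $\cal B$ of $\cI$ into marginal sets, the model can be obtained by splits from the saturated model whose cells are the blocks of $\cal B$.

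If the indicators of all the blocks are in $\cM'$, we apply the induction hypothesis and then split along $E$. Otherwise some block separates two twins. The difference of a function of $\cM$ between twins is the same for all pairs, so one block contains $E^0$ and another contains $E^1$. The set $E$ and the nonempty sets $B\setminus E$, $B\in\cal B$, then form a partition of the previous model into marginal sets.

By induction, the previous model is obtained by splits from the saturated model on this partition. Since $E$ is marginal from the start, we may make the split along $E$ first instead of last without changing the result. After this first split we have the saturated model on a partition which refines $\cal B$. It is obtained from the saturated model on $\cal B$ by splitting at most two cells.

\subsection{Proof of Lemma \ref{ridge}}

(i) Let $\ell$ span an extreme ray of $\cM_+$. If $f\in\cM$ vanishes on $\{\ell=0\}$, then $\ell\pm\varepsilon f\in\cM_+$ for small $\varepsilon$, so $f$ is a multiple of $\ell$. Since $d\geq2$, it follows that $\ell$ has a zero. We apply Lemma \ref{facet} with $\hat m=ce^{-t\ell}$, $t\to\infty$, and find that $(\ell_i-\ell_j)(\ell_j-\ell_k)(\ell_k-\ell_i)=0$ for all $i,j,k$. Thus $\ell$ takes only two values, and it is a multiple of the indicator of an elementary set.

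(ii) We recognize a sum of ridge functions from the differential operators which annihilate it, as in Diaconis and Shahshahani (1984). The directions parallel to $P$ form the dual of $\cM/\R1$. Constant coefficient differential operators $\chi(\partial)$ on $P$ therefore correspond to polynomials $\chi$ on $\cM/\R1$. By hypothesis, $H$ is annihilated by the homogeneous ideal $\mathfrak a$ generated by the cubics $(f_i-f_j)(f_j-f_k)(f_k-f_i)$.

A nonconstant complex zero of $\mathfrak a$ takes exactly two values. The projective zeros of $\mathfrak a$ are thus the points $[1_F]$, with $F$ in a list $\cal F$ containing one set from each complementary pair of marginal sets. Suppose that $i,j$ are on one side of $F$ and $k$ is on the other. Then $(f_j-f_k)(f_k-f_i)$ does not vanish at $1_F$, so the localization of $\mathfrak a$ at $[1_F]$ contains $f_i-f_j$. These linear forms generate the ideal of that point. The projective scheme of $\mathfrak a$ is therefore finite and reduced.

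Consequently, for some $r\geq1$, every form of degree at least $r$ vanishing at all these points belongs to $\mathfrak a$. Increasing $r$ if necessary, choose for each $F\in\cal F$ a form $\chi_F$ of degree $r$ equal to 1 at $1_F$ and vanishing at the other points.

If $v$ is parallel to $P$ and $v(F)=0$, then $v\chi_F\in\mathfrak a$. Since $P$ is convex, $\chi_F(\partial)H$ is a smooth function of $y(F)\in(0,1)$ alone, and we write it as an $r$-th derivative $\phi_F^{(r)}(y(F))$. For any form $\chi$ of degree $r$ we have $\chi-\sum_F\chi(1_F)\chi_F\in\mathfrak a$, so that
$$\chi(\partial)H=\sum_{F\in\cal F}\chi(1_F)\,\phi_F^{(r)}(y(F))=\chi(\partial)\sum_{F\in\cal F}\phi_F(y(F)).$$
Hence $H-\sum_F\phi_F(y(F))$ is a polynomial on the relative interior of $P$.

By (\ref{grad}), $\log(\hat p_i/c_i)=1+H(y)+DH(y)[a_i-y]$ there, and $a_i-y$ is parallel to $P$. This gives (\ref{ridgeform}) with
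$$\psi_F(t)=\phi_F(t)+(1-t)\phi_F'(t),\qquad\psi_{F^c}(1-t)=\phi_F(t)-t\phi'_F(t),\qquad F\in{\cal F}.$$

\subsection{Proof of Lemma \ref{exponents}}

(i) For $f\in\cM$, the equality $y(f)=\sum_if_i\hat m_i(y)$ is an identity between rational functions on $\cM^*$. Suppose that $\kappa_F>0$ and that $f$ is supported in $F$. The right side vanishes to order at least $\kappa_F$ along the hyperplane $y(F)=0$. So $f$ is a multiple of $1_F$ and $F$ is elementary.

Conversely let $C$ be elementary. By (\ref{product}),
$$y(C)=y(C)^{\kappa_C}\sum_{i\in C}\;\prod_{F\ni i,\;F\neq C}y(F)^{\kappa_F}.$$
As $y$ tends to $\sum_{i\notin C}a_i$ from the interior of $\cC$, $y(C)$ tends to 0. The sum has a finite positive limit, because no marginal set $F\neq C$ is contained in $C$. Hence $\kappa_C=1$.

(ii) The kernel of the restriction of $\cM$ to $J$ is $\R1_C$. For $i\in J$, every factor of (\ref{product}) is positive on the relative interior of the cone of $J$. The formula extends to that set by continuity.

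(iii) In view of (i), we must show that $\sum_F\kappa_F=d$. This is clear for $d=1$. For $d\geq2$, homogeneity gives $\sum_{F\ni i}\kappa_F=1$, so there is an elementary set $C$. It is the only marginal set with empty trace on $J=\cI\setminus C$. Hence $\sum_G\kappa^J_G=\sum_F\kappa_F-1$, and we conclude by induction.

(iv) We use induction on $d$. Let $\{C_t,C'_t\}$, $t=1,\ldots,r$, be the partitions of $S$ into two elementary sets. If $r=0$ the claim follows from (i). Otherwise let $J=\cI\setminus C_1'$, so that $\kappa^J_{C_1}=1+\kappa_S$.

For $t\geq2$, each of $C_t$ and $C'_t$ meets $C_1'$, since it is not contained in $C_1$. It neither contains $C'_1$ nor is contained in it. By (\ref{trace}) it is the only marginal set with its trace on $J$. This trace has exponent 1 and is therefore elementary in $J$. We obtain $r-1$ distinct partitions of $C_1$ into two elementary sets of $J$. By the induction hypothesis, $r-1\leq1-\kappa^J_{C_1}=-\kappa_S$.

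\end{document}
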